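# Bayesian Persuasion in Sequential Decision-Making with Persistent Information

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Bayesian persuasion in a Markov decision process when the principal's private information persists. A parameter is drawn once from a finite set $\Theta$. The principal observes it and advises an agent over many steps, so every piece of advice informs all later decisions. Known efficient algorithms for persuasion in MDPs need the parameter to be redrawn or disclosed after each step.

We classify the complexity of the persistent problem for both myopic and far-sighted agents, allowing an additive error $\epsilon$ in payoffs and incentives. When transitions are deterministic, $O(\log|\Theta|/\epsilon^3)$ messages suffice whatever the horizon, and a near-optimal strategy can be computed in quasi-polynomial time. This running time is essentially optimal under the Exponential Time Hypothesis. Quasi-polynomial time also suffices when transitions are random but unaffected by the agent. With both control and randomness, the problem is PSPACE-complete for a constant $\epsilon$.

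## 1 Introduction

An adviser often knows something that stays relevant for a long time. A navigation app knows of a road closure that will last the whole trip, and a manager knows the difficulty of a project that will take months. Whatever the adviser discloses can be used in every later decision. She must therefore choose when to speak as well as what to say.

Gan et al. (2022) introduced a model of persuasion in a Markov decision process (MDP), in which a *principal* observes an external parameter and signals to an *agent* who controls the process. Their parameter is drawn afresh in every step, so old signals say nothing about the present. Subsequent algorithms keep this assumption, or disclose the parameter at the end of each step.

We study the model with a parameter that is drawn *once*. For an example, let the parameter be "left" or "right" with equal probability. At a first junction, a driver can take a left or right side road, earning $1$ if it matches the parameter and $-1$ otherwise. He can instead continue to a second junction, where the same choice earns $\pm\frac12$. The principal wants him to continue and then turn correctly. Any information given at the first junction sends him down a side road, so a principal who speaks only at the start succeeds with probability at most $\frac12$. By waiting until the second junction, she always succeeds.

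In general, a strategy steers a belief in $|\Theta|$ dimensions through exponentially many histories. We show that the difficulty of this task is governed by the transitions. The table gives the results for instances of size $N$ and a small constant error. Every entry holds both for a *myopic* agent, who maximizes each immediate reward, and for a *far-sighted* agent, who maximizes his cumulative reward.

| Transitions | Upper bound | Lower bound |
|---|---|---|
| Deterministic | $N^{O(\log N)}$ (Theorem 3) | $N^{\tilde\Omega(\log N)}$ under ETH (Theorem 4) |
| Independent of actions | $N^{O(\log^2 N)}$ (Theorem 6) | $N^{\tilde\Omega(\log N)}$ under ETH (Theorem 4) |
| General | PSPACE (Theorem 5) | PSPACE-hard (Theorem 5) |

The first algorithm rests on a structural result. On a deterministic network, any turn-by-turn advice can be replaced, at a small loss, by logarithmically many announcements of the next stretch of the route. The PSPACE-hardness shows why random transitions are different. They can force the agent's belief to record an entire truth assignment, even though he learns very little about the parameter.

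### 1.1 Related Work

Bayesian persuasion is due to Kamenica and Gentzkow (2011). In MDPs with a redrawn parameter, Gan et al. (2022) solve the myopic case by linear programming and show that Markovian signaling to a far-sighted agent is NP-hard to approximate. Bernasconi et al. (2023) and Gan et al. (2023) give approximation schemes for history-dependent signaling, and Gan and Majumdar (2025) treat related infinite-horizon games.

The algorithm of Gan et al. (2023) assumes that private information is revealed after each step. They observe that otherwise their model contains partially observable MDPs and is PSPACE-hard. That argument does not apply here: our transitions do not depend on the parameter, so an agent without advice faces an ordinary MDP.

Persistent information is standard in economics. It is fixed in Aumann and Maschler (1995), Ely and Szydlowski (2020) and Zhao et al. (2024), and it evolves in Ely (2017) and Renault et al. (2017). These works characterize optimal disclosure in structured settings. Algorithmic work with persistent information takes an explicit game tree as input (Celli et al., 2020; Bernasconi et al., 2022), and the tree of an MDP is exponentially large. To our knowledge, no subexponential algorithm was known for either of our tractable classes.

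We borrow several tools. Entropy bounds on the variation of a belief martingale come from repeated games (see Neyman, 2013). Tracking a distribution by multiplicative updates follows Trevisan et al. (2009) and Hardt and Rothblum (2010). Sampled beliefs were used for static signaling by Cheng et al. (2015). Quasi-polynomial lower bounds for static signaling appear in Rubinstein (2017) and Castiglioni et al. (2023), and ours uses the square-root block size of Aaronson et al. (2014). The threat of falling silent is that of Gan et al. (2022).

## 2 The Model

An instance is a tuple $\mathcal M=\langle S,(A_s)_{s\in S},P,\Theta,\mu,R,\widetilde R\rangle$, with an initial state $s_1$ and weights $\lambda_1,\dots,\lambda_T\ge0$ of sum at most $1$. All sets are finite, all numbers are rational, and $N\ge T$ is the size of the instance. We write $A=\bigcup_sA_s$.

The parameter $\theta$ is drawn once from a prior $\mu$ of full support and is shown only to the principal. In state $s$, the agent takes an action $a\in A_s$, and the next state is drawn from $P(s,a,\cdot)$. The principal's reward is $R(s,\theta,a)\in[-1,1]$ and the agent's is $\widetilde R(s,\theta,a)\in[-1,1]$. A player's *payoff* is the expected sum of that player's rewards, with weight $\lambda_t$ on step $t$. Our lower bounds use $\lambda_t=1/T$.

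### 2.1 Signaling and Belief Update

The principal commits to a strategy. Before each action, it draws a signal from a finite set as a function of $\theta$ and all earlier states, signals and actions. The agent observes states and signals, but not rewards. His posterior on $\theta$ is denoted by $p$. We extend rewards linearly, writing for example $R(s,p,a)=\sum_\theta p(\theta)R(s,\theta,a)$.

Let $C\subseteq[-1,1]^\Theta$ consist of the vectors $\pm R(s,\cdot,a)$ and $\pm\widetilde R(s,\cdot,a)$. We compare beliefs using
$$\|p-q\|_C=\max_{c\in C}\langle c,p-q\rangle\le\|p-q\|_1 .$$

Let $\overline V_t(s,p)$ be the agent's best payoff from step $t$ onward, given state $s$, belief $p$ and no further signals. This is the value of an ordinary MDP. It is convex in $p$ and $1$-Lipschitz for $\|\cdot\|_C$.

### 2.2 Signaling Strategy Optimization

A myopic agent's response is *$\epsilon$-optimal* if, at every history reached, his action maximizes his expected immediate reward up to $\epsilon$. A far-sighted (FS) agent's response is $\epsilon$-optimal if his payoff is within $\epsilon$ of the best possible against the strategy.

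Let $\mathrm{OPT}_\epsilon$ be the supremum of the principal's payoff over all strategies and $\epsilon$-optimal responses. Thus $\mathrm{OPT}_0$ is the usual optimum, with ties broken in her favor. An *$\epsilon$-solution* is a strategy and an $\epsilon$-optimal response that give her at least $\mathrm{OPT}_0-\epsilon$.

Our lower bounds concern the problem $\mathrm{Gap}_\epsilon$: given an instance and a number $\alpha$, distinguish $\mathrm{OPT}_0\ge\alpha$ from $\mathrm{OPT}_\epsilon<\alpha-\epsilon$. The payoff of any $\epsilon$-solution decides it.

Consider a history at which the agent, with posterior $p$, takes action $a$ in state $s$ at step $t$. The *incentive condition with slack $\eta$* is, for a myopic and an FS agent respectively,
$$\widetilde R(s,p,a)\ge\widetilde R(s,p,b)-\eta\quad\text{for all }b\in A_s, \tag{1}$$
$$\mathbb E\Big[\sum_{t'\ge t}\lambda_{t'}\widetilde R(s_{t'},\theta,a_{t'})\,\Big|\,\text{history}\Big]\ge\overline V_t(s,p)-\eta. \tag{2}$$

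**Lemma 1.**

(a) *An optimal response satisfies the incentive condition with slack $0$ at every history reached.*

(b) *Suppose that signals prescribe actions and stop after the first disobedience. If obedience satisfies the condition with slack $\eta$ at every history reached, then it is $\eta$-optimal.*

(c) *If the condition holds given some information, it holds given any coarser information that still determines $t$, $s$ and $a$.*

*Proof.* For a myopic agent, (a) and (b) restate the definition. For an FS agent, (a) holds because he can ignore all later signals. For (b), condition on his first disobedience. From then on he earns at most $\overline V_t(s,p)$, whereas obedience earns the left side of (2). Part (c) follows from linearity and the convexity of $\overline V$. ∎

## 3 When Transitions Are Deterministic

Unroll the MDP into a layered graph with nodes $v=(t,s)$ for $t\le T+1$ and edges $e=(t,s,a)$. We write $R(e,p)$, $\widetilde R(e,p)$ and $\overline V(v,p)$ accordingly.

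For a path $\sigma$, let $|\sigma|$ be its number of edges and $\lambda(\sigma)$ its total weight. Let $U(\sigma,p)$ and $\widetilde U(\sigma,p)$ be the weighted rewards of the principal and the agent along it. Each changes by at most $\lambda(\sigma)\|p-q\|_C$ when $p$ is replaced by $q$. The suffix of $\sigma$ that begins with edge $e$ is denoted $\sigma_{\ge e}$.

### 3.1 Route Advice

A *route* is a sequence of paths, possibly empty, whose concatenation leads from $(1,s_1)$ to the last layer. A *route advice* draws a route as a function of $\theta$ and announces each path once the previous one is completed. It falls silent if the agent leaves the announced path.

Fix a slack $\eta$ and an explicit family $\mathcal F$ of routes. The best route advice on $\mathcal F$ that satisfies the incentive condition is given by a linear program (LP). Its variables $x(\theta,\omega)\ge0$, for $\omega\in\mathcal F$, satisfy $\sum_\omega x(\theta,\omega)=\mu(\theta)$. Summing over the routes that extend a given prefix yields the unnormalized posterior $\mathbf x$ at that prefix.

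After multiplication by the probability of the prefix, (1) and the left side of (2) are linear. To express $\overline V(v,\mathbf x)$, we add variables $y(v)$ for each prefix. They vanish on the last layer and satisfy
$$y(\text{tail of }e)\ge\lambda_t\widetilde R(e,\mathbf x)+y(\text{head of }e)$$
for every edge $e=(t,s,a)$. The LP has size polynomial in $N$ and the size of $\mathcal F$. It remains to find a small family that is good enough.

### 3.2 Few Messages Suffice

Fix a rational $\epsilon\in(0,1]$ and let $K=\lceil(4\ln|\Theta|+2)/\epsilon^3\rceil$. Define $\widehat U(\sigma,q)$ like $\widetilde U(\sigma,q)$, but with each term rounded up to a multiple of $\epsilon/T$.

For a belief $q$ and a number $w$, call $\sigma$ *$(q,w)$-admissible* if each of its edges $e$, with tail $v$, satisfies the following.

- Myopic agent: $\widetilde R(e,q)\ge\widetilde R(e',q)-2\epsilon$ for every edge $e'$ leaving $v$.
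- FS agent: $\widehat U(\sigma_{\ge e},q)+w\ge\overline V(v,q)-9\epsilon$.

Among the $(q,w)$-admissible paths from $v$ to $v'$ with $\widehat U(\cdot,q)=u$, let $\mathrm{path}(v,v',q,w,u)$ maximize $U(\cdot,q)$, with ties broken by a fixed rule. It can be found by backward dynamic programming over pairs consisting of a node and the $\widehat U$-value of the suffix from that node.

A *label* is a tuple $(v',w,u,c)$. Here $v'$ is a node, $w,u\in[-1,2]$ are multiples of $\epsilon$ and $\epsilon/T$ respectively, and $c\in C\cup\{0\}$. Start from $v_1=(1,s_1)$ and $q_1=\mu$. The $k$-th label produces $\mathrm{path}(v_k,v',q_k,w,u)$, if it exists, and sets
$$v_{k+1}=v',\qquad q_{k+1}(\theta)\propto q_k(\theta)\big(1+\epsilon c(\theta)/2\big). \tag{3}$$

Let $\mathcal F$ contain all routes produced by at most $K$ labels. If $K$ labels do not reach the last layer, complete the route, for each $\theta$, with a path that the agent would choose if he knew $\theta$. The family $\mathcal F$ can be listed in time $(N/\epsilon)^{O(K)}$.

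**Lemma 2.** *For every strategy and optimal response, some route advice on $\mathcal F$ loses at most $6\epsilon$ of the principal's payoff and satisfies the incentive condition with slack $20\epsilon$.*

*Proof.* We may take the response to be deterministic. Let $X$ denote the conditional expectation of the agent's total weighted reward, given the signals so far.

**Step 1: slowing down the signals.** Write each signal as a string of bits. Suppose the next bit equals $1$ with conditional probability $z$. Take a finite grid in $[0,1]$ of mesh at most $\epsilon/2$ that contains $0$, $z$ and $1$. Consider the nearest-neighbor martingale on this grid, started at $z$ and absorbed at $0$ and $1$. Draw a trajectory conditioned on absorption at the actual bit, independently of everything else, and disclose it one move at a time.

The position of the walk is always the conditional probability that the bit is $1$. Hence each move changes $p$ by at most $\epsilon$ in $\ell_1$ and $X$ by at most $\epsilon$. Once the bit is known, $p$ and $X$ have their original values.

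This gives an almost surely finite process with filtration $(\mathcal G_i)$ and a bounded martingale $(p_i,X_i)$. Each step of the process is either a move of a walk or the traversal of an edge. If an edge is traversed between $i$ and $i+1$, then Lemma 1(a) holds for it at $i$.

**Step 2: cutting the process into rounds.** Let $\tau_0=0$. Round $k$ starts at $\tau_{k-1}$ with the proxy belief $q_k$. It ends at the first $i=\tau_k\ge\tau_{k-1}$ at which one of the following holds:

1. the play is complete;
2. $\langle c,p_i-q_k\rangle>\epsilon$ for some $c\in C$;
3. $|X_i-X_{\tau_{k-1}}|>\epsilon$.

We use the first case that applies. In case 2 we update the proxy by (3) with that $c$. Otherwise we use $c=0$.

Since $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$, an update in case 2 changes $\mathrm{KL}(p_i\|q_k)$ by at most
$$\tfrac\epsilon2\langle c,q_k-p_i\rangle+\tfrac{\epsilon^2}4\le-\tfrac{\epsilon^2}4 .$$
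During a round, the expected increase of this divergence equals the expected decrease of the entropy of $p_i$, because cross-entropy is linear in $p_i$. These increases sum to at most $\ln|\Theta|$. The divergence starts at $0$ and is nonnegative, so case 2 occurs at most $4\ln|\Theta|/\epsilon^2$ times in expectation.

The squared increments of $X$ over the rounds have total expectation at most $1$. So case 3 occurs at most $1/\epsilon^2$ times in expectation. By Markov's inequality, there are more than $K$ rounds with probability at most $\epsilon$.

**Step 3: replacing the paths.** Let $\sigma_k$ be the path traversed in round $k$, from $v_k$ to $v_{k+1}$. Put $p^k=p_{\tau_k}$, and let $W_k$ be the agent's expected payoff from $v_{k+1}$ onward given $\mathcal G_{\tau_k}$.

Suppose that $\sigma_k$ contains an edge $e$ with tail $v$, traversed at time $i\in[\tau_{k-1},\tau_k)$. The stopping rule and the bound on single moves give
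$$\|p_i-q_k\|_C\le\epsilon,\qquad\|p^k-q_k\|_C\le2\epsilon,\qquad|X_{\tau_k}-X_i|\le3\epsilon. \tag{4}$$

Let $w_k$ be $W_k$ rounded up to a multiple of $\epsilon$. We claim that $\sigma_k$ is $(q_k,w_k)$-admissible. For a myopic agent this follows from (1) and (4). For an FS agent, let $\sigma^-$ be the entire path preceding $e$. Then (2) and (4) give
$$
\begin{aligned}
\widetilde U((\sigma_k)_{\ge e},p^k)+W_k&=X_{\tau_k}-\widetilde U(\sigma^-,p^k)\\
&\ge X_i-\widetilde U(\sigma^-,p_i)-6\epsilon\\
&\ge\overline V(v,q_k)-7\epsilon .
\end{aligned}
$$
Replacing $p^k$ by $q_k$ on the left costs at most $2\epsilon$, and rounding up costs nothing. This proves the claim.

We may therefore define
$$\sigma_k^*=\mathrm{path}\big(v_k,v_{k+1},q_k,w_k,\widehat U(\sigma_k,q_k)\big).$$
It is determined by $\mathcal G_{\tau_k}$, and by (4) it satisfies
$$U(\sigma_k^*,p^k)\ge U(\sigma_k,p^k)-4\epsilon\lambda(\sigma_k), \tag{5}$$
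$$\widetilde U(\sigma_k^*,p^k)\ge\widetilde U(\sigma_k,p^k)-4\epsilon\lambda(\sigma_k)-\epsilon|\sigma_k|/T. \tag{6}$$

**Step 4: announcing the paths in advance.** Because transitions are deterministic, the principal can simulate the whole process before play begins. She announces $\sigma_1^*,\sigma_2^*,\dots$ in turn. If there are more than $K$ rounds, she replaces everything after round $K$ by the path that the agent would choose knowing $\theta$. This is a route advice on $\mathcal F$. She loses at most $4\epsilon$ by (5), and at most $2\epsilon$ through the truncation.

By Lemma 1(c), it suffices to check the incentive condition on $\sigma_k^*$ given $\mathcal G_{\tau_k}$, and on the final path given $\theta$. The latter holds with slack $0$. For a myopic agent, admissibility and (4) give slack $6\epsilon$ on $\sigma_k^*$.

For an FS agent, the truncation can only raise his payoff. By (6), his new expected payoff $W_k^*$ from $v_{k+1}$ onward is therefore at least $W_k-5\epsilon\ge w_k-6\epsilon$. For an edge $e$ of $\sigma_k^*$ with tail $v$,
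$$
\begin{aligned}
\widetilde U((\sigma^*_k)_{\ge e},p^k)+W_k^*&\ge\widehat U((\sigma^*_k)_{\ge e},q_k)+w_k-9\epsilon\\
&\ge\overline V(v,q_k)-18\epsilon\\
&\ge\overline V(v,p^k)-20\epsilon .
\end{aligned}
$$
This is (2) with slack $20\epsilon$. ∎

Solving the LP on $\mathcal F$ with slack $20\epsilon$, applying Lemma 1(b), and rescaling $\epsilon$ gives our main algorithmic result.

**Theorem 3.** *Suppose that transitions are deterministic. For a myopic or an FS agent, an $\epsilon$-solution can be computed in time $(N/\epsilon)^{O(\log(2|\Theta|)/\epsilon^3)}$. It sends $O(\log(2|\Theta|)/\epsilon^3)$ messages, regardless of the horizon.*

The proof tolerates an additional $O(\epsilon)$ slack in Lemma 1(a). It therefore covers infinite-horizon payoffs with a common discount factor $\gamma$. Take $\lambda_t=(1-\gamma)\gamma^{t-1}$ and cut off at $T=O(\log(1/\epsilon)/(1-\gamma))$, which perturbs (2) and all payoffs by $O(\epsilon)$.

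### 3.3 A Matching Lower Bound

The Exponential Time Hypothesis (ETH) implies that 3SAT formulas with $n$ clauses cannot be decided in time $2^{o(n)}$ (Impagliazzo et al., 2001). Under it, the exponent in Theorem 3 is optimal up to a polynomial in $\log\log N$.

**Theorem 4.** *Assuming ETH, there are constants $\epsilon,c>0$ such that $\mathrm{Gap}_\epsilon$ cannot be solved in time $N^{\log N/(\log\log N)^c}$, for either type of agent. This holds even when the state records only the time step.*

The proof is in Appendix A.1.

## 4 When Transitions Are Stochastic

Step 4 above announces a stretch of play before it happens. This is impossible when the advice must react to chance. We show that no other method is likely to work in general, and then identify a tractable stochastic case.

### 4.1 Inapproximability

**Theorem 5.** *For either type of agent, $\mathrm{Gap}_\epsilon$ is in PSPACE, and it is PSPACE-hard for some constant $\epsilon>0$.*

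The reduction starts from stochastic satisfiability. The parameter names one occurrence of a variable and holds a secret bit for each of that variable's two literals. The play visits the variables in order. For each variable, one literal is declared false and the agent names its secret bit. A chance move *afterward* decides whether a correct answer can earn the principal a reward, so she must supply the answer whenever the parameter concerns that variable.

To hide which variable this is, she supplies random answers for all the others. The agent's posterior then records the whole assignment. A final guessing game rewards her according to how many constraints the assignment satisfies. The full proof is in Appendices A.2 and A.3.

### 4.2 Action-independent Transitions

Suppose now that $P(s,a,\cdot)$ does not depend on $a$. The principal can then delay her disclosures instead of advancing them. A short delay affects little of the payoff and none of the future states.

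**Theorem 6.** *Suppose that transitions do not depend on actions. For a myopic or an FS agent, an $\epsilon$-solution can be computed in time $N^{O(\log^2N/\epsilon^6)}$.*

The proof is in Appendix A.4. Together with Theorem 3, it shows that the hardness in Theorem 5 relies on both control and randomness.

## 5 Conclusion

We classified the approximability of persuasion in MDPs with a persistent parameter. The problem has quasi-polynomial complexity, assuming ETH, when transitions are deterministic or uncontrolled, and it is PSPACE-complete in general. Our algorithms relax incentives by $\epsilon$ and assume that a far-sighted agent weights time as the principal does. We leave open what can be achieved without these assumptions, and whether the exponent in Theorem 6 can be lowered to $O(\log N)$.

## A Omitted Proofs

### A.1 Proof of Theorem 4

We use the quasi-linear PCP theorem (Dinur, 2007) with the degree reduction of Papadimitriou and Yannakakis (1991). There are constants $d,\kappa>0$ for which the following holds. A 3SAT formula with $n$ clauses can be transformed in polynomial time into one with $m\le n\,\mathrm{polylog}\,n$ clauses, in which each variable occurs in at most $d$ clauses. Satisfiability is preserved. If the original formula is unsatisfiable, every assignment falsifies at least $\kappa m$ of the new clauses.

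#### The Reduction

Represent each variable as the XOR of two bits, called its *shares*. Each clause involves at most six shares.

Distribute the shares among $B=\lceil\sqrt m\rceil$ *blocks* so that the shares of any clause lie in distinct blocks. Each share conflicts with at most $5d$ others. Placing each in a least loaded permitted block therefore gives blocks of size at most $b=O(B)$ for large $m$.

Each clause has a block in common with at most $6bd$ other clauses. Greedy coloring partitions the clauses into $G=6bd+1=O(B)$ *groups*, such that clauses in the same group use disjoint blocks.

The parameter is a uniform pair $(j,\xi)\in[B]\times\{0,1\}^b$. We read $\xi$ as an assignment to the shares of block $j$, ignoring unused bits. There are $2G$ steps.

- In step $k\le G$, an action assigns values to the shares of group $k$ so as to satisfy all its clauses. The agent's reward is $0$. The principal's reward is $-1$ if the action disagrees with $\xi$ on a share of block $j$, and $0$ otherwise.
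- In each later step, an action is a set $Z\subseteq[B]$. The agent's reward is $\mathbf 1[j\in Z]-|Z|/B$, and the principal's is its negative.

The instance has size $N=2^{\Theta(\sqrt m)}$.

#### Correctness of the Reduction

**Satisfiable formulas.** Split a satisfying assignment into uniformly random shares. The shares within one block belong to distinct variables, so they are uniform. Hence the sharing can be coupled with $(j,\xi)$ so that it is independent of $j$ and agrees with $\xi$ on block $j$.

The principal announces the sharing and prescribes the corresponding actions. Since $j$ remains uniform, every response gives the agent $0$, and obedience gives the principal $0$. Thus $\mathrm{OPT}_0\ge0$.

**Unsatisfiable formulas.** Condition on the agent's history after step $G$. Let $\Delta$ be the total variation distance between the posterior of $j$ and the uniform distribution. Let $D_j$ be the minimum, over $\xi$, of the fraction of the first $G$ steps in which $(j,\xi)$ is penalized.

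The minimizers for the different blocks form an assignment to all shares. It falsifies at least $\kappa m$ clauses, and each contributes a distinct penalized pair of a step and a block. Thus $G\sum_jD_j\ge\kappa m$. The expected fraction of penalized steps among the first $G$ is therefore at least $\kappa m/(BG)-\Delta$.

In each later step, the agent can earn $\Delta$ by choosing the blocks whose posterior after step $G$ exceeds $1/B$. For either type of agent, an $\epsilon$-optimal response thus has payoff at least $\mathbb E\Delta/2-\epsilon$. It follows that
$$\mathrm{OPT}_\epsilon\le-\frac12\Big(\frac{\kappa m}{BG}-\mathbb E\Delta\Big)-\frac{\mathbb E\Delta}2+\epsilon=-\frac{\kappa m}{2BG}+\epsilon .$$

Since $BG=O(m)$, this is below $-\epsilon$ for a small constant $\epsilon$. The running time in the theorem is $2^{O(m/(\log m)^c)}$, which is $2^{o(n)}$ for a large enough $c$. ∎

### A.2 Proof of Theorem 5: Hardness

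A *stochastic formula* is a list of constraints on ordered Boolean variables, each marked *free* or *random*. Variables are set in order. Random variables are set by fair coins, and free variables are chosen with knowledge of the earlier values. Let $\mathrm{val}$ be the largest expected fraction of satisfied constraints.

Condon et al. (1997) prove that there is a constant $\kappa>0$ such that, for constraints that are 3-clauses and a given threshold $\alpha_0$, it is PSPACE-hard to distinguish $\mathrm{val}\ge\alpha_0$ from $\mathrm{val}\le\alpha_0-\kappa$.

The same holds, with $\kappa/9$ in place of $\kappa$, when the constraints are *terms*, that is, conjunctions of two literals. For each clause $\ell_1\vee\ell_2\vee\ell_3$, add free variables $y_1,y_2,y_3$ at the end of the order. Replace the clause by the three terms $y_k\wedge\ell_k$ and, for $k<k'$, the terms $\neg y_k\wedge\neg y_k$ and $y_k\wedge\neg y_{k'}$. The number of these nine terms that hold is
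$$3+\sum_ky_k\ell_k-\sum_{k<k'}y_ky_{k'}.$$
Its maximum over $y$ is $4$ if the clause holds and $3$ otherwise. From now on, $\kappa$ denotes the gap for terms.

#### The Reduction

Let the variables be $x_1,\dots,x_n$, and index the terms by $\mathbb Z_m$. An *occurrence* is a pair $u=(j,k)\in\mathbb Z_m\times\{1,2\}$. Let $\ell_u$ be the $k$-th literal of term $j$, and let $i(u)$ be the index of its variable.

The parameter is a uniform triple $(u,c,c')$ with $c,c'\in\{\pm1\}$. We call $c$ the *key* of $\ell_u$ and $c'$ the key of $\neg\ell_u$. Put $\rho=\kappa/56$.

The play begins with $n$ rounds. Round $i$ has three steps.

1. One of $x_i$ and $\neg x_i$ is declared false. The agent chooses which if $x_i$ is free, and a fair coin does otherwise.
2. The agent names a value $b_i\in\{\pm1\}$.
3. A *door* is open with probability $\rho$, independently of the past. If it is open and the *register* is empty, the agent may write the false literal and $b_i$ into the register.

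The state stores only the time, the data of the current round, and the register. The register is *correct* if it holds a literal of $x_{i(u)}$ together with that literal's key.

On entering step $3n+1$, the state receives a fresh random *test* $D$. With probability $1/7$ it is a *term test*, and we set $r=0$. Otherwise it is a *balance test*, and $r$ is uniform in $\mathbb Z_m$. The test also contains independent uniform signs $z_1,z_2$.

The test partitions the occurrences into pairs $\{(j,1),(j+r,2)\}$, indexed by $j$. Let $J$ index the pair that contains the true occurrence $u$, and let $k$ be the position of $u$. Define $f=z_kc$ in a term test and $f=z_k$ in a balance test.

The agent now chooses $(\widehat J,g)\in\mathbb Z_m\times\{\pm1\}$. Put
$$Y=gf\cdot\mathbf 1[\widehat J=J],\qquad Z=\mathbf 1[\text{register correct}]-\rho\big(\mathbf 1[\widehat J\ne J]+Y\big).$$
The agent receives $Y$ and the principal $Z/2$, both in this step and in $3n-1$ further steps. These are spent in an absorbing state that stores the register, the test and the last action. All other rewards are zero. The payoffs are thus $\mathbb EY/2$ and $\mathbb EZ/4$, and the instance has polynomial size.

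#### Correctness of the Reduction

We prove that, for either type of agent,
$$\rho\Big(\frac12+\frac{\mathrm{val}}{14}-2\rho\Big)\le4\,\mathrm{OPT}_0\le4\,\mathrm{OPT}_\epsilon\le\rho\Big(\frac12+\frac{\mathrm{val}}{14}+2\epsilon\Big). \tag{7}$$
A gap of $\kappa$ in $\mathrm{val}$ then gives a payoff gap of $\frac\rho4(\frac\kappa{28}-2\epsilon)$. This exceeds $\epsilon$ for a small constant $\epsilon$, as required.

Fix any strategy and response. Let $H$ be the agent's information after the $n$ rounds, before $D$ is drawn. For each occurrence $u$, define
$$w_u=2m\Pr(u\mid H),\qquad\beta_u=\mathbb E[c\mid H,u].$$
The $w_u$ average to $1$. Let $F_u$ indicate that $\ell_u$ was declared false.

Let $\mathrm{Adv}=\mathbb E\big|\mathbb E[f\mid H,D,J]\big|$ be the value of the best guess of $f$ from $H$, $D$ and $J$. For uniform signs, $\mathbb E|z_1a+z_2b|=\max(|a|,|b|)$. Therefore
$$2\,\mathrm{Adv}=\tfrac67\,\mathbb E\max(w_u,w_{u'})+\tfrac17\,\mathbb E\max\big(w_u|\beta_u|,\,w_{u'}|\beta_{u'}|\big). \tag{8}$$
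In the first expectation, $u$ and $u'$ are independent uniform occurrences in positions $1$ and $2$. In the second, they are the two occurrences of a uniform term. In both, they are drawn independently of $H$.

**The lower bound.** The principal prescribes the free choices by an optimal policy for the formula. In round $i(u)$, she prescribes the key of the false literal as the value to name. In every other round she prescribes a fresh uniform sign. She advises writing to the register exactly when the door of round $i(u)$ is open. At the end she prescribes $J$ and the agent's best guess of $f$.

Her signals do not depend on what the agent actually does, and only his last action affects his rewards. Obedience is therefore optimal for both types. The register is correct with probability $\rho$.

Suppose first that the advice to write is omitted. Then $H$ is independent of the true occurrence, and the key of the literal not declared false remains uniform. Thus $w_u=1$ and $|\beta_u|=F_u$ for all $u$, and (8) gives $\mathrm{Adv}=\frac12-\frac{\mathrm{val}}{14}$.

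Restoring that advice changes the agent's observations only on an event of probability $\rho$. It raises the value of any guessing rule by at most $2\rho$. Hence $\mathbb EZ\ge\rho-\rho(\frac12-\frac{\mathrm{val}}{14}+2\rho)$, which is the lower bound in (7).

**The upper bound.** Consider any strategy and $\epsilon$-optimal response. Let $\delta$ be the probability that $b_{i(u)}$ is not the key of the literal declared false in round $i(u)$. The door is drawn after this value is named, so
$$\Pr(\text{register correct})\le\rho(1-\delta). \tag{9}$$

Let $\Delta$ be the expectation of the average of $|w_u-1|$ over all occurrences. We bound the two expectations in (8).

For the balance test, fix $H$. Let $a$ and $a'$ be the means of $w_u$ and $w_{u'}$, so that $a+a'=2$. Put $h=\mathbb E|w_u-w_{u'}|$. By Jensen's inequality, $h$ is at least each of $\mathbb E|w_u-a'|$, $\mathbb E|w_{u'}-a|$ and $|a-a'|$. So both $\mathbb E|w_u-1|$ and $\mathbb E|w_{u'}-1|$ are at most $3h/2$. The expected maximum equals $1+h/2$. Averaging over $H$,
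$$\mathbb E\max(w_u,w_{u'})\ge1+\Delta/3. \tag{10}$$

For the term test, use
$$w_u|\beta_u|\ge F_u-|w_u-1|-w_uF_u\big(1-b_{i(u)}\beta_u\big).$$
Both subtracted quantities are nonnegative. Averaged over occurrences and over $H$, the first equals $\Delta$. The second equals $\mathbb E[F_u(1-b_{i(u)}c)]$ for the true occurrence, which is at most $2\delta$.

Moreover, $\max(F_u,F_{u'})$ indicates that the term is false. Fix $\theta$ and all randomness except the coins of the random variables. Each free choice is then a function of earlier coins, so the expected fraction of false terms is at least $1-\mathrm{val}$. Consequently,
$$\mathbb E\max\big(w_u|\beta_u|,w_{u'}|\beta_{u'}|\big)\ge1-\mathrm{val}-2\Delta-4\delta. \tag{11}$$

Substituting (10) and (11) into (8) cancels $\Delta$ and gives
$$\mathrm{Adv}\ge\frac12-\frac{\mathrm{val}}{14}-\frac{2\delta}7 .$$

The agent can keep his choice of $\widehat J$ and use the best guess based on $H$ and $D$ under the hypothesis $J=\widehat J$. This yields an expected $Y$ of at least $\mathrm{Adv}-\Pr(\widehat J\ne J)$. For either type of agent, $\epsilon$-optimality therefore implies
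$$\Pr(\widehat J\ne J)+\mathbb EY\ge\mathrm{Adv}-2\epsilon .$$
Together with (9), this gives $\mathbb EZ\le\rho(\frac12+\frac{\mathrm{val}}{14}+2\epsilon-\frac{5\delta}7)$, which proves (7). ∎

### A.3 Proof of Theorem 5: Membership in PSPACE

Call a strategy *direct* if its signals are recommended actions and it falls silent after disobedience. Given a strategy and an optimal response, recommend each action with its conditional probability given $\theta$ and the earlier states and actions, including the current state. This preserves the law of $\theta$ and the play. By Lemma 1, obedience is optimal.

For an FS agent, the *regret* of a direct strategy is his best-response payoff minus his obedient payoff. For a myopic agent, it is
$$\sum_t\mathbb E\big[\max_b\widetilde R(s_t,p_t,b)-\widetilde R(s_t,p_t,a_t)\big]$$
under obedience, where $p_t$ is his posterior at step $t$.

Round all recommendation probabilities to multiples of $2^{-L}$. For every behavior of the agent, the law of $\theta$ and the play changes by at most $\eta=T|A|2^{-L}$ in total variation. Payoffs change by at most $2\eta$ and regret by at most $4T\eta$.

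Choose $L=O(\log(N/\epsilon))$ with $4T\eta\le\epsilon^2/8$. We accept if some rounded direct strategy has regret at most $\epsilon^2/8$ and payoff at least $\alpha-\epsilon/2$. Such a strategy exists when $\mathrm{OPT}_0\ge\alpha$.

Conversely, such a strategy shows that $\mathrm{OPT}_\epsilon>\alpha-\epsilon$. For an FS agent this is immediate. A myopic agent obeys until a recommendation fails to be $\epsilon$-optimal, and responds optimally from then on. This happens with probability at most $\epsilon/8$ and costs the principal at most $\epsilon/4$.

To test for such a strategy, traverse the tree of obedient histories depth first, guessing the recommendation probabilities at each node. The stack holds the joint probabilities of each history with each $\theta$, and partial sums of the payoffs and the regret. For an FS agent, the best-response value at a recommendation is the larger of two numbers: the value of obeying once and continuing optimally, and the best value of disobeying. The former is returned by the recursion, and the latter is an ordinary MDP value.

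All numbers have a common denominator of polynomial bit length, and the depth is $T$. The test thus uses nondeterministic polynomial space, which equals PSPACE. ∎

### A.4 Proof of Theorem 6

Fix a strategy and a deterministic optimal response. Let $\mathcal G_t$ be the agent's information when he acts at step $t$, with posterior $p_t$. Since actions do not affect states, the principal can simulate this strategy and response privately along the true states.

**Blocks.** Let $K=\lceil6\ln(2|\Theta|)/\epsilon^4\rceil$. Greedily partition time into at most $2K+1$ intervals, called *blocks*, each of which is a single step or has weight at most $1/K$. Let $t_j$ be the first step of block $j$, let $\Lambda_j$ be its weight, and put $p^j=p_{t_j}$. Define
$$d_j=\sum_{t\text{ in block }j}\lambda_t\|p_t-p^j\|_1 .$$
This is zero for a single step.

Let $I_j$ be the expected decrease of the posterior's entropy within block $j$. These sum to at most $\ln|\Theta|$. Pinsker's inequality and Cauchy–Schwarz give
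$$\sum_j\mathbb E\,d_j\le\frac1K\sum_j\sqrt{2I_j}\le\sqrt{\frac{6\ln|\Theta|}K}\le\epsilon^2. \tag{12}$$

By Hoeffding's inequality, some empirical distribution $q^j$ of $O(\log N/\epsilon^2)$ parameters satisfies $\|p^j-q^j\|_C\le\epsilon$. At the start of block $j$, the principal announces an *instruction*, which is a policy for the block that depends only on time and state.

**Myopic agent.** Among the actions that are $4\epsilon$-optimal for the agent under $q^j$, the instruction selects the principal's best under $q^j$. This action is $6\epsilon$-optimal for the agent under $p^j$.

The simulated action is among the candidates whenever $\|p_t-p^j\|_1\le\epsilon$. By (12), the weighted probability of the opposite event is at most $\epsilon$. The principal therefore loses at most $2\epsilon+\epsilon^2+2\epsilon\le5\epsilon$.

**FS agent.** In a single-step block, the instruction is the simulated action. In any other block, the conditional laws of the simulated pairs $(s_t,a_t)$ given $\mathcal G_{t_j}$ are realized by a randomized Markov policy. Round the agent's payoff from this policy under $q^j$ down to a multiple $u$ of $\epsilon/(2K+1)$. The instruction is a Markov policy that maximizes the principal's payoff under $q^j$ subject to giving the agent at least $u$. It is computed by an LP from $j$, $s_{t_j}$, $q^j$ and $u$. Any randomization uses fresh coins.

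Given $\mathcal G_{t_j}$, each player loses at most $2\epsilon\Lambda_j+\mathbb E[d_j\mid\mathcal G_{t_j}]$ in block $j$. The agent loses at most $\epsilon/(2K+1)$ more through rounding. So the principal loses at most $3\epsilon$ overall.

Consider an agent who may disobey only at the start of a block, just after its instruction is announced, and who then faces silence. In the simulation, (2) holds with slack $0$ at each such time. By the bounds above and (12), he gains at most $3\epsilon+\epsilon^2\le4\epsilon$.

**The linear program.** Now draw each instruction from its conditional law given $\theta$, the earlier instructions, and the states at the starts of the blocks so far. This preserves the joint law of these variables, and hence the payoffs. The incentive bounds survive by convexity, as in Lemma 1(c).

The resulting strategy lives on a tree with at most $2K+1$ levels. Each level branches on a state and one of $|\Theta|^{O(\log N/\epsilon^2)}\cdot O(K/\epsilon)+|A|$ instructions. The tree has size $N^{O(\log^2N/\epsilon^6)}$.

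We optimize over the joint probabilities of $\theta$ and the nodes, subject to the linear flow constraints. For a myopic agent, we require every instructed action to be $6\epsilon$-optimal under the posterior of its node. For an FS agent, we require the best gain from disobeying at the start of a block to be at most $4\epsilon$. This gain is the value of an optimal stopping problem on the tree. It is linearized with one variable per node, and $\overline V$ is linearized by Bellman inequalities as in Section 3.1.

Finally, consider an FS agent who disobeys within a block of weight at most $1/K$. He loses at most $2/K$ by postponing this until the next instruction, because his actions do not affect the states. Given the nodes of the tree, the intermediate states and coins carry no information about $\theta$ or later play. His total gain is thus at most $4\epsilon+2/K$. Rescaling $\epsilon$ completes the proof. ∎
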